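\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\G{{\mathbb G}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{prop}{Proposition}[section]
\newtheorem{tma}[prop]{Theorem}
\newtheorem{lma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Picard groups in low codimension]{A short proof of the
Arrondo--Caravantes theorems on Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arrondo and Caravantes determined the Picard group of a smooth
subvariety of dimension at least $n$ in $\G(1,n)$ or in
$\P^{n-1}\times\P^{n-1}$, under a positivity condition on its class.
We give a short proof of both theorems that uses neither their
determinantal identities nor Debarre's connectedness theorems. It also
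shows that the hyperplane classes generate the Picard group, as they
expected.
\end{abstract}

\maketitle

A smooth subvariety of low codimension usually has no line bundles
besides those of its ambient space. For an $n$-dimensional
$X\subset\P^N$ with $N\le 2n-2$, this follows from the work of Barth and
Larsen \cite{BL,L}. Barth and Van de Ven \cite{BV} and Sommese \cite{S}
found analogues in Grassmannians and other homogeneous spaces, at the
price of a smaller codimension.

Building on \cite{A}, Arrondo and Caravantes \cite[Theorems 2.1 and
3.1]{AC} reached the full Barth--Larsen range in two spaces of dimension
$2n-2$: the Grassmannian $\G(1,n)$ of lines in $\P^n$, and
$\P^{n-1}\times\P^{n-1}$. If $X$ is smooth of dimension at least $n$ and
its class is suitably positive, then $\Pic X$ is $\Z$ in the first case
and $\Z^2$ in the second. Their proof rewrites the self-intersection
formula as a sum of Hodge determinants and squares of minors. For the
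product, this takes several pages of identities and a case analysis of
vanishing denominators. The irreducibility of the surfaces involved and
the absence of torsion are quoted from Debarre \cite{D}.

Perrin traced the Grassmannian computation to the positivity of the
intersection form on middle cohomology \cite{P1}. He then replaced it by
the Hodge index theorem on the intersection of $X$ with a general
translate $gX$ \cite[Theorem 3.2]{P2}. This is the simplest earlier proof
we know. It still rests on three connectedness results of the kind proved
in \cite{D}: the irreducibility of $X\cap gX$, the irreducibility of the
intersections of $X$ with general Schubert varieties, and the simple
connectedness of $X$. Perrin's ambient spaces have Picard number one, and
for the product we know of no proof but the original one.

In this paper, one elementary fact takes the place of all these
connectedness results: the \emph{total space} of the family of
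intersections with translates is irreducible. It follows that the
components of a general intersection are homologous, as observed by
Grund, Huh, Micha{\l}ek, S\"uss and Wang \cite[\S2]{GHMSW}, and this is
all that the index theorem needs. We prove it in Section \ref{method}.
Section \ref{grass} treats the Grassmannian in a few lines. The
calculation there is essentially Perrin's, freed from its irreducibility
hypotheses.

Section \ref{prod} gives a new argument for the product. For a divisor
$D$ on $X$, the class $D\times1-1\times D$ on $X\times X$ annihilates the
diagonal of the ambient space. Certain partial sums of the K\"unneth
decomposition of this diagonal are classes of irreducible varieties, so
the index theorem lets us remove its terms one after another. This short
induction replaces all the identities of \cite[\S3]{AC}.

In Section \ref{torsion} we apply the same irreducibility to pairs of
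points. This rules out torsion and divisibility together, so that $\Pic X$
is generated by the hyperplane classes. That stronger statement was
expected in \cite[\S4]{AC}, and we have not found it in the literature in
this range. For the product, B\u adescu and Repetto \cite{BR} proved that
the cokernel of restriction is torsion-free when $\dim X\ge(3n-2)/2$.

\section{Intersections with translates and general method}\label{method}

Varieties are complex and irreducible. Classes are taken in rational
cohomology, and those of top degree are identified with numbers. A
\emph{divisor class} is a rational combination of classes of divisors.
Fibre bundles are understood in the classical topology.

\subsection{The index inequality}

Let a connected algebraic group $G$ act transitively on a variety $P$,
with connected stabilizers. For morphisms $f:V\to P$ and $h:W\to P$ from
smooth varieties, put
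$$Z(V,W)=\{(v,w,g)\in V\times W\times G\ :\ f(v)=g\,h(w)\}.$$
A subscript will indicate the part lying over a point or a subset of $G$.

\begin{lma}\label{incidence}
{\rm(a)} $Z=Z(V,W)$ is smooth and irreducible.

{\rm(b)} If $V,W,P$ are projective, there is a dense Zariski open
$U\subset G$ such that $Z_U\to U$ is smooth and is a fibre bundle,
possibly with empty fibre. For $g\in U$, the classes of the components of
$Z_g$, pushed forward to $V$, are all equal and add up to $f^*h_*[W]$.
\end{lma}

\begin{proof}
(a) The projection $Z\to V\times W$ is a base change of the map
$G\times P\to P\times P$, $(g,p)\mapsto(gp,p)$. This map is smooth and
surjective, and its fibres are cosets of stabilizers, hence irreducible.

(b) The set $U$ exists by generic smoothness and Ehresmann's theorem. The
fibre product $Z_g$ of $f$ and $gh$ is then smooth of the expected
dimension, so its class pushes forward to $f^*(gh)_*[W]=f^*h_*[W]$. By
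(a), $Z_U$ is connected. Transport along loops in $U$ therefore carries
any component of $Z_g$ to any other, and so the components are homologous
in $Z$.
\end{proof}

\begin{cor}\label{index}
Let $P$ be projective and let $V,W\subset P$ be closed subvarieties, with
$V$ smooth and $W$ of codimension $\dim V-2$. Put $S=[W]_{|V}$. If $A,D$
are divisor classes on $V$ with $A^2S>0$ and $DAS=0$, then $D^2S\le0$,
and equality implies $DS=0$.
\end{cor}

\begin{proof}
By Lemma \ref{incidence}, applied to a resolution of $W$, we have
$S=r\,\varphi_*[F]$ with $r>0$, where $\varphi:F\to V$ is a morphism from
a smooth connected projective surface. The Hodge index theorem on $F$
gives $(\varphi^*D)^2\le0$, with equality only if $\varphi^*D=0$.
\end{proof}

\subsection{The two steps}\label{steps}

Let $Y$ be $\G(1,n)$ or $\P^{n-1}\times\P^{n-1}$, with $H$ the hyperplane
class of its Pl\"ucker or Segre embedding. Let $\iota:X\hookrightarrow Y$
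be as in Theorem \ref{thm-grass} or Theorem \ref{thm-prod} below. Both
theorems assert that $\iota^*:\Pic Y\to\Pic X$ is an isomorphism. If
$n=2$ then $X=Y$, so we take $n\ge3$.

We may also assume $\dim X=n$. Indeed, a general linear section $X'$ of
dimension $n$ is smooth and irreducible, and $\Pic X$ injects into
$\Pic X'$ by the Lefschetz hyperplane theorem. The hypotheses pass to
$X'$. This is clear for the Grassmannian. For the product, the fibres of
both projections of $X$ have dimension greater than $\dim X-n$, so they
all meet $X'$.

As in \cite{AC}, the proof has a rational part and an integral part.

\smallskip
{\it Step (i):} The map $\iota^*$ is injective on $\Pic Y$, and every
divisor class $D$ on $X$ is the restriction of a divisor class on $Y$.
For the second assertion, by the hard Lefschetz theorem, it is enough to
obtain $DH^{n-2}=0$ after subtracting such a restriction from $D$.

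\smallskip
{\it Step (ii):} The group $\Pic X/\iota^*\Pic Y$ is torsion-free.

\smallskip
The two steps imply the theorems. Together they show that $\Pic X$ is
torsion-free. Hence the abelian variety $\Pic^0X$ is zero, and $\Pic X$
injects into $H^2(X,\Q)$. Then $\Pic X/\iota^*\Pic Y$ is a torsion group
by (i), so it vanishes by (ii). We carry out step (i) in the next two
sections, and step (ii), for both spaces at once, in Section
\ref{torsion}.

\begin{rem}
The theorems of \cite{AC} do not specify generators of $\Pic X$. For them,
one can skip Section \ref{torsion} and quote the simple connectedness of
$X$ from \cite[Corollaires 2.4 and 7.4]{D}, as the earlier proofs do.
\end{rem}

\section{Subvarieties of the Grassmannian $\G(1,n)$}\label{grass}

\begin{tma}\label{thm-grass}
Let $X\subset\G(1,n)$ be a smooth subvariety of dimension $n'\ge n$.
Suppose that $[X]H^{n'-n}$ has nonzero product with every Schubert class
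of codimension $n$. Then $\Pic X$ is freely generated by $H$.
\end{tma}

\begin{proof}[Proof of step {\rm(i)}]
Let $\Omega(p,q)$ be the class of the lines that lie in a $\P^q$ and meet
a $\P^p\subset\P^q$. It has dimension $p+q-1$, and its dual in the
Schubert basis is $\Omega(n-q,n-p)$. The classes $\Omega(p,n-p)$ are thus
an orthonormal basis of the middle cohomology of $Y$, on which the
intersection form is therefore positive definite.

Let $\sigma_j$ run over the Schubert classes of codimension $n-2$. By
hypothesis $[X]=\sum a_j\sigma_j$ with all $a_j>0$. Put
$$S_j=\iota^*\sigma_j,\qquad S=\iota^*[X]=\sum a_jS_j.$$
Corollary \ref{index} applies to $S$ and to each $S_j$. Moreover
$H^2S_j>0$, because $H^2\sigma_j$ is a nonempty sum of Schubert classes
of codimension $n$.

Subtract a multiple of $H$ from $D$ so that $DHS=0$. The
self-intersection formula $\iota^*\iota_*D=DS$ \cite[Corollary 6.3]{F}
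and Corollary \ref{index} give
$$(\iota_*D)^2=D^2S\le0.$$
Hence $\iota_*D=0$ and $D^2S=0$. Now $DHS_j=(\iota_*D)H\sigma_j=0$, so
$D^2S_j\le0$ for every $j$. Since $\sum a_jD^2S_j=0$, all of these are
equalities, and therefore $DS_j=0$. As $H^{n-2}$ is a combination of the
$S_j$, we get $DH^{n-2}=0$.
\end{proof}

\section{Subvarieties of the product
$\P^{n-1}\times\P^{n-1}$}\label{prod}

\begin{tma}\label{thm-prod}
Let $X\subset\P^{n-1}\times\P^{n-1}$ be a smooth subvariety of dimension
at least $n$ that projects onto both factors. Then $\Pic X$ is freely
generated by the pullbacks $H_1,H_2$ of the two hyperplane classes.
\end{tma}

\subsection{Set-up}

Put $m=n-1$, so that $\dim X=m+1$, and write $a,b$ for the classes of
$H_1,H_2$ on $X$. We use the following classes of curves, surfaces and
points:
$$C_k=a^{m-k}b^k\quad(0\le k\le m),$$
$$S_k=a^{m-1-k}b^k,\qquad e_k=a^{m-k}b^{k+1}\quad(0\le k\le m-1).$$
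Thus $aS_k=C_k$, $bS_k=C_{k+1}$ and $abS_k=e_k$. Corollary \ref{index}
applies to $S_k$, which is cut out by a product of linear spaces. We
include a proof of the following known fact (see \cite[\S3.2]{AC}).

\begin{lma}\label{positive}
All the $e_k$ are positive.
\end{lma}

\begin{proof}
Represent $a,b$ by the pullbacks of the Fubini--Study forms. These are
semipositive, so it suffices to see that the form $a^{m-k}b^{k+1}$ is
nonzero at one point. At a general point both projections are
submersions, so each of the two forms has a one-dimensional kernel. Their
sum is positive definite. They can thus be diagonalized simultaneously,
each with a single zero entry, and in different positions. As both
exponents are at least one, the product is nonzero.
\end{proof}

The diagonal of $\P^m$ has class $\sum_j h^j\times h^{m-j}$, where $h$ is
the hyperplane class. So the class of the diagonal of $Y$ restricts on
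$X\times X$ to $R_0+\dots+R_m$, where
\begin{equation}\label{rows}
R_j=\sum_{i=0}^m a^ib^j\times a^{m-i}b^{m-j}
=S_j\times e_{m-1-j}+C_j\times C_{m-j}+e_{j-1}\times S_{m-j}.
\end{equation}
The terms with $|i+j-m|>1$ vanish for dimension reasons. On the right,
the first term is absent if $j=m$ and the last is absent if $j=0$.

\begin{lma}\label{diagonal}
{\rm(a)} If $D$ is a divisor class on $X$ and
$\delta=D\times1-1\times D$, then $\delta(R_0+\dots+R_m)=0$.

{\rm(b)} For $0\le k\le m-1$, the class $T_k=R_{k+1}+\dots+R_m$ is the
restriction of the class of an irreducible subvariety of $Y\times Y$.
Hence Corollary \ref{index} applies to it, with $V=X\times X$.
\end{lma}

\begin{proof}
(a) The class $R_0+\dots+R_m$ is represented by a cycle on the
intersection of $X\times X$ with the diagonal of $Y$ \cite[\S8.1]{F}.
This intersection is the diagonal of $X$, on which $\delta$ restricts to
zero.

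(b) Let $\pi$ be a linear projection of $\P^m$ onto a subspace of
dimension $m-k-1$, and let $\Gamma\subset\P^m\times\P^m$ be the closure
of the set of pairs $(\pi(v),v)$. A general $\P^j\times\P^{m-j}$ meets
$\Gamma$ transversally in one point if $j>k$, and misses it otherwise.
So $[\Gamma]=\sum_{j>k}h^j\times h^{m-j}$. The required subvariety is
$\{((x,u),(x,v)):x\in\P^m,\ (u,v)\in\Gamma\}$.
\end{proof}

\subsection{Proof of step (i)}

We have $aC_0=bC_m=0$, while $bC_0=e_0$ and $aC_m=e_{m-1}$ are positive.
So $a$ and $b$ are linearly independent, and after subtracting a
combination of them from $D$ we may assume
\begin{equation}\label{normal}
DC_0=DC_m=0.
\end{equation}
We show by induction on $k=0,\dots,m-1$ that $DS_k=DS_{m-1-k}=0$. This
suffices, since $H^{n-2}=(a+b)^{m-1}$ is a combination of the $S_k$.

Assume the claim for all indices smaller than $k$. Then
$$DC_j=DC_{m-j}=0\qquad(0\le j\le k),$$
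by \eqref{normal} for $j=0$, and because $C_j=bS_{j-1}$ and
$C_{m-j}=aS_{m-j}$ for $j>0$. So $\delta$ annihilates every term
\eqref{rows} of $R_0,\dots,R_k$, except possibly $S_k\times e_{m-1-k}$.
Lemma \ref{diagonal}(a) becomes
\begin{equation}\label{key}
\delta T_k=-DS_k\times e_{m-1-k}.
\end{equation}

We first note that $D^2S_k\le0$. Indeed, $aDS_k=DC_k=0$ and $a^2S_k\ge0$.
If $D^2S_k$ were positive, Corollary \ref{index}, with $(D,a)$ in place
of $(A,D)$, would give $aS_k=0$, contrary to $e_k>0$.

Now put $A=a\times1+1\times b$. Multiplying \eqref{key} by $A$ and by
$\delta$ gives
$$\delta AT_k=-(DC_k)\,e_{m-1-k}=0,\qquad
\delta^2T_k=-(D^2S_k)\,e_{m-1-k}\ge0.$$
Since $a$ and $b$ are nef,
$A^2T_k\ge A^2(C_m\times C_0)=2e_{m-1}e_0>0$. Corollary \ref{index}
therefore yields $\delta T_k=0$, and then $DS_k=0$ by \eqref{key} and
Lemma \ref{positive}. Exchanging the two factors of $Y$ preserves
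\eqref{normal} and the induction hypothesis, so $DS_{m-1-k}=0$ as well.
\qed

\section{Torsion, divisibility and a final remark}\label{torsion}

We turn to step (ii). Two classical ideas enter. Proving irreducibility
through a fibre square comes from Jouanolou's proof of Bertini's theorem
\cite{J}. Deducing that a covering is trivial from the connectedness of a
fibre product is due to Fulton and Hansen \cite{FH}; see \cite{FL} for
the use of $\C^*$-bundles in such arguments.

\subsection{Set-up}

For the Grassmannian, let $G=GL_{n+1}$ and let $\hat Y$ be the variety of
nonzero decomposable vectors in $\bigwedge^2\C^{n+1}$. For the product,
let $G=GL_n\times GL_n$ and $\hat Y=(\C^n\setminus0)^2$. In both cases
$\hat Y\to Y$ is a principal bundle under a torus. Let $\hat X$ be the
preimage of $X$.

Call two points of $Y$ \emph{independent} if they are skew lines in the
first case, and if they differ in both coordinates in the second. Let
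$O\subset\hat Y\times\hat Y$ be the open set lying over the independent
pairs. Completing linearly independent vectors to bases shows that $G$
acts transitively on $\hat Y$ and on $O$. The stabilizers are connected,
being block triangular groups whose diagonal blocks are trivial, special
linear or general linear groups. So Lemma \ref{incidence}(a) applies with
$P=Y$, $\hat Y$ or $O$.

Put $Z=Z(X,X)$, so that $Z_g\cong X\cap gX$, and take $U\subset G$ as in
Lemma \ref{incidence}(b).

\begin{lma}\label{independent}
For $g\in U$, the surface $X\cap gX$ is nonempty. For any components
$F,F'$ of it, equal or not, $F\times F'$ contains an independent pair.
\end{lma}

\begin{proof}
All the coefficients of $[X]$ in the Schubert basis are positive. (For
the product, this basis consists of the monomials in $H_1,H_2$, and we
use Lemma \ref{positive}.) The same holds for $[X]-\epsilon H^{n-2}$ with
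$\epsilon>0$ small. Hence $[X]^2\tau\ge\epsilon^2H^{2n-4}\tau>0$ for
every Schubert class $\tau$ of codimension two. By Lemma
\ref{incidence}(b), $X\cap gX$ is nonempty and $[F]\tau>0$.

In the product, it follows that neither projection is constant on $F$. So
a general point of $F$ is independent of a given point of $F'$.

In the Grassmannian, it follows that some line of $F$ lies in a general
hyperplane, and some line of $F$ meets a general $\P^{n-3}$. Thus the
lines of $F$ are neither concurrent nor coplanar, so they do not meet
pairwise. As $F$ is irreducible, three general lines $\ell_1,\ell_2,\ell_3$
of $F$ are pairwise skew. Through each point of $\ell_1$ there is at most
one line meeting both $\ell_2$ and $\ell_3$. Since $F'$ has dimension
two, it contains a line skew to one of the three.
\end{proof}

\subsection{Proof of step (ii)}

\begin{prop}\label{covers}
Every connected finite \'etale cover $V\to\hat X$ has degree one.
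\end{prop}

\begin{proof}
Let $f:V\to\hat Y$ be the induced map and put $Z'=Z(V,V)$, with
$P=\hat Y$. The map $Z'\to Z(\hat X,\hat X)\to Z$ is a finite covering
followed by a torus bundle, so it is a fibre bundle. Hence $Z'_U\to U$ is
a fibre bundle too, and each component of $Z'_g$ maps onto a component of
$Z_g$.

We claim that $Z'_g$ is connected for $g\in U$. Let
$W=(f\times f)^{-1}(O)$, a nonempty open subset of $V\times V$, and put
$Z''=Z(W,W)$, with $P=O$. Then $Z''$ is the set of pairs in
$Z'\times_GZ'$ that lie over independent points of $X\cap gX$. By Lemma
\ref{incidence}(a), $Z''_U$ is connected. On $Z'_U\times_UZ'_U$, the
condition that the two points lie in the same component of their fibre is
open and closed. It therefore holds everywhere or nowhere on $Z''_U$. But
by Lemma \ref{independent}, $Z''$ meets the product of any two components
of $Z'_g$, equal or not. So there is only one component.

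The fibre $Z_1\cong X$ over the identity is a compact submanifold of $Z$.
Let $N$ be a tubular neighbourhood of it. Since $Z\to G$ is proper, we
can choose $g\in U$ so close to the identity that $Z_g\subset N$. Every
component of the bundle $Z'|_N$ maps onto $N$, and so meets the connected
set $Z'_g$. Thus $Z'|_N$ is connected. As $N$ retracts by deformation
onto $Z_1$, the space $Z'_1=V\times_{\hat X}V$ is connected as well. It
contains the diagonal of $V$ as an open and closed subset, so it equals
this diagonal, and the degree is one.
\end{proof}

\begin{cor}
The group $\Pic X/\iota^*\Pic Y$ is torsion-free.
\end{cor}

\begin{proof}
We obtain $\hat X$ from the total space of $\mathcal O_X(-H)$ by removing
the zero section, or from that of
$\mathcal O_X(-H_1)\oplus\mathcal O_X(-H_2)$ by removing the two
summands. The total space has Picard group $\Pic X$, and the classes of
the removed divisors generate $\iota^*\Pic Y$. Hence
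$\Pic\hat X=\Pic X/\iota^*\Pic Y$. A line bundle of order $d>1$ on
$\hat X$ would define a nontrivial cyclic \'etale cover, which
Proposition \ref{covers} excludes.
\end{proof}

By subsection \ref{steps}, Theorems \ref{thm-grass} and \ref{thm-prod}
are proved.

\begin{rem}
The argument of Section \ref{grass} works in any rational homogeneous
space of dimension $2n-2$ whose middle intersection form is positive
definite. It shows that a smooth $n$-dimensional subvariety with positive
Schubert coefficients has Picard number one. For the Cayley plane, this
recovers a result of \cite[\S1]{P2} without the Bertini theorem proved
there. Definiteness cannot simply be dropped: for even $n$, the quadric
of dimension $2n-2$ contains $\P^1\times\P^{n-1}$ \cite[Example 4.1]{AC}.
\end{rem}

\end{document}
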